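\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator*{\hilb}{hilb}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]\textbf{#1:}}{$\Box$\end{trivlist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Measuring Hilberg Exponents:\\ What a Single Sample Reveals about Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilberg exponents describe the power-law growth of mutual information
between adjacent blocks of a stationary process. Universal codes have so
far provided only upper bounds for them. We determine which of the four
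exponents can be recovered from one sample of an unknown ergodic source
over a finite alphabet, and in what sense. Both upper exponents, the
random and the expected one, are almost surely the upper limits of
computable statistics. No exponent is the limit or the lower limit of any
statistic, and the lower exponents are not upper limits either. The
positive results come from two lower confidence bounds for the information
between the past and the future. They hold for every stationary source,
simultaneously for all block lengths and sample sizes. The first turns any
universal code into a strongly consistent estimator of excess entropy, with
no parameter to tune. The second recovers the pointwise information up to a
logarithmic term whenever the upper expected exponent is less than one. We
end with two classes of sources, one on which the exponent can be estimated
consistently and one on which it cannot.
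\end{abstract}

\section{Preliminaries and main results}

Hilberg's conjecture \cite{Hilberg,CF} says that two adjacent blocks of $n$
symbols of natural language share an amount of information that grows as a
power of $n$. It has lately become an argument in the design of language
models \cite{L2M,Ferbach}. To quantify such growth, D\k{e}bowski \cite{D15}
attached four exponents to each stationary source and asked how they are
related to quantities computable from data. The known answers go in one
direction. The mutual information of a universal code, or the size of a
suitable vocabulary, bounds the exponent of the source from above
\cite{D15,Dswitch,D18,D20}. These bounds need not be tight, since a code
also pays for learning the source, and they can never confirm that the
source has long memory.

In this paper we obtain lower bounds that are tight, and we settle which
exponents can be measured. We need the following notions.
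\begin{enumerate}
\item Let $\X$ be an alphabet of $D$ symbols, $2\le D<\infty$. Let $Q$ be
  a stationary measure on $\X^{\mathbb{Z}}$, with coordinates $X_i$,
  blocks $X_j^k=(X_i)_{j\le i\le k}$, and expectation $\E$. The shift $T$
  satisfies $X_i\circ T=X_{i+1}$. We write $Q(w)$ for the probability of a
  word $w$, and $\log$ for the binary logarithm.
\item For $0\le k\le\infty$ and $0\le n<\infty$ we consider the pointwise
  mutual informations
  \begin{align*}
    I(k,n)=\log\frac{Q(X_1^n|X_{-k+1}^0)}{Q(X_1^n)},\qquad
    I(n)=I(n,n),\qquad J(n)=I(\infty,n).
  \end{align*}
  They are almost surely finite, and $I(k,n)\to J(n)$ almost surely as
  $k\to\infty$, by martingale convergence.
\item Let $H(n)=\E[-\log Q(X_1^n)]$, $h=\lim_n H(n)/n$, and
  $\EE(n)=H(n)-nh$. The function $\EE(n)$ is nondecreasing and concave,
  $\EE(0)=0$, and
  \begin{align}
    \label{Means}
    \E J(n)=\EE(n),\qquad \E I(n)=2\EE(n)-\EE(2n).
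  \end{align}
  The limit $\EE=\lim_n\EE(n)\in[0,\infty]$ is the mutual information
  between the past and the future. It is called excess entropy, effective
  measure complexity, or predictive information \cite{Grassberger,BNT,CF}.
\item A \emph{code} is a function $P\ge0$ on words such that
  $\sum_{w\in\X^N}P(w)\le1$ for each $N$. It is \emph{universal} if
  $-N^{-1}\log P(X_1^N)\to h$ almost surely for every ergodic $Q$. The
  Lempel-Ziv code is an example \cite{Shields}.
\end{enumerate}

\begin{definition}[Hilberg exponents \cite{D15}]
  Put $\log^+x=\log(1+\max\{x,0\})$ and
  $\hilb_n a(n)=\limsup_n \log^+a(n)/\log n$. The upper random and the
  upper expected Hilberg exponents of $Q$ are
  \begin{align*}
    \gamma^+_Q=\hilb_n I(n),\qquad \delta^+_Q=\hilb_n\E I(n).
  \end{align*}
  The lower exponents $\gamma^-_Q$ and $\delta^-_Q$ are defined with
  $\liminf$ in place of $\limsup$.
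\end{definition}
By \cite[Section 1 and Theorem 1]{D15}, for an ergodic $Q$ the exponents
$\gamma^\pm_Q$ are almost surely constant and
\begin{align}
  \label{Order}
  0\le\gamma^-_Q\le\gamma^+_Q\le\delta^+_Q\le1,\qquad
  \gamma^-_Q\le\delta^-_Q\le\delta^+_Q.
\end{align}
Since $\log^+(x+y)\le\log^+x+\log^+y$, terms of order $\log n$ do not
affect any exponent.

For a fixed $n$, the ergodic theorem lets us estimate $I(n)$ and its mean.
But the convergence may be arbitrarily slow \cite{Shields}, so we never
know for which $n$ the estimates can be trusted, whereas the exponents
depend only on large $n$. Our main result says what remains possible. By
an \emph{estimator} we mean a sequence of real functions
$s_N=s_N(X_{-N+1}^N)$ that do not depend on $Q$.

\begin{theorem}
  \label{thMain}
  The following statements hold.
  \begin{enumerate}
  \item There are computable estimators $g_N$ and $d_N$ such that, for
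    every ergodic $Q$, almost surely
    \begin{align*}
      \limsup_{N\to\infty}g_N=\gamma^+_Q,\qquad
      \limsup_{N\to\infty}d_N=\delta^+_Q.
    \end{align*}
  \item Let $F_Q$ be any of the four exponents. No estimator converges to
    $F_Q$ in probability for all ergodic $Q$. No estimator satisfies
    $\liminf_Ns_N=F_Q$ almost surely for all ergodic $Q$.
  \item Let $F_Q$ be $\gamma^-_Q$ or $\delta^-_Q$. No estimator satisfies
    $\limsup_Ns_N=F_Q$ almost surely for all ergodic $Q$.
  \end{enumerate}
\end{theorem}

To prove (i), we do not try to decide whether the sample is long enough
for a given $n$. We construct estimates that may be far too small when the
sample is short but are never much too large, and we maximize them over
the sample size. There are two such constructions, and each gives more
than an exponent.

The first compares two ways of compressing the same text. For
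$1\le n\le N$, let $f_N(w)$, $w\in\X^n$, be the empirical distribution of
the $N-n+1$ blocks of length $n$ in $X_1^N$, and let $\hat H_N(n)$ be its
entropy. Given a code $P$, put $L_N=-\log P(X_1^N)+2\log(N+1)$ and
\begin{align}
  \label{DefE}
  \hE_N(n)=\frac{(N-n+1)\hat H_N(n)-nL_N}{N},\qquad
  \hE_N=\max_{1\le n\le N}\hE_N(n).
\end{align}
Thus $\hE_N$ is essentially the largest gap between the empirical block
entropy and the straight line whose slope is the compression rate.

\begin{theorem}
  \label{thCode}
  Consider the statistics (\ref{DefE}).
  \begin{enumerate}
  \item For any stationary $Q$, any code $P$, and any $\alpha\in(0,1)$,
    with probability at least $1-\alpha$ we have
    \begin{align}
      \label{BoundE}
      \hE_N(n)\le\frac{9}{\alpha}(\log n+3)^2(\EE(n)+1)
      \quad\text{for all }1\le n\le N<\infty.
    \end{align}
  \item If $Q$ is ergodic and $P$ is universal, then $\hE_N\to\EE$ almost
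    surely, whether $\EE$ is finite or not.
  \item Under the same assumptions, $\hilb_n\sup_N\hE_N(n)=\delta^+_Q$
    almost surely.
  \end{enumerate}
\end{theorem}

In particular, long memory can be certified without any mixing assumption.
Let us reject the hypothesis ``$\EE(n)\le Cn^b$ for all $n$'' as soon as
(\ref{BoundE}) fails with $Cn^b$ in place of $\EE(n)$. This sequential test
has level $\alpha$ over all stationary sources. With a universal $P$, it
rejects almost surely for every ergodic source with $\delta^+_Q>b\ge0$.

The second construction uses only word counts. Let $c_N(w)$ be the number
of occurrences of $w$ inside $X_{-N+1}^0$. For $1\le n\le N$, $k\ge1$,
$u=X_{-k+1}^0$, and $v=X_1^n$, put
\begin{align}
  \label{DefJ}
  \hat I_N(k,n)=\log\frac{N\,c_N(uv)}{c_N(u)\,c_N(v)},\qquad
  \hat J_N(n)=\max_{k\ge1}\big[\hat I_N(k,n)-2\log(k+1)\big],
\end{align}
where $\hat I_N(k,n)=-\infty$ if $c_N(uv)=0$.

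\begin{theorem}
  \label{thCounts}
  Consider the statistics (\ref{DefJ}).
  \begin{enumerate}
  \item For any stationary $Q$ and any $\alpha\in(0,1)$, with probability
    at least $1-\alpha$ we have
    \begin{align*}
      \hat J_N(n)\le J(n)+6\log(n+1)+\log\frac{4D}{\alpha^2}
      \quad\text{for all }1\le n\le N<\infty.
    \end{align*}
  \item If $Q$ is ergodic and $\delta^+_Q<1$, then
    $\sup_N\hat J_N(n)=J(n)+O(\log n)$ almost surely.
  \item For every ergodic $Q$, $\hilb_n\sup_N\hat J_N(n)=\gamma^+_Q$
    almost surely.
  \end{enumerate}
\end{theorem}

Both confidence bounds involve the whole past, whereas the exponents are
defined by two blocks of equal length. In expectation it is known that this
makes no difference \cite{D18}. The pointwise counterpart,
$\hilb_nJ(n)=\gamma^+_Q$, is Theorem \ref{thChain} below. It is the most
delicate step, since expectations may be dominated by rare events that a
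typical realization does not see.

Let us relate these results to earlier work. Kieffer \cite{Kieffer} proved
that every real, convex, upper semicontinuous function of a stationary
source has an estimator converging in $L^1$ on ergodic sources. Applied to
$-\EE/(1+\EE)$, this already yields some estimator of $\EE$ that converges
in probability. Theorem \ref{thCode} gives an explicit one, with almost
sure convergence and a finite-sample guarantee. Hilberg exponents are not
semicontinuous, so Kieffer's theorem does not cover them. The idea of
comparing an empirical entropy with a code length comes from the estimation
and testing of the Markov order \cite{MGZ,RA,D20}. Theorem \ref{thCounts}
is a second-order relative of the recurrence time theorem of Ornstein and
Weiss \cite{OW93}. Its closest precursor is due to Kontoyiannis
\cite{Kontoyiannis}, who bounded the first recurrence time of $X_1^n$ in
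terms of $Q(X_1^n)$ and $Q(X_1^n|X_{-\infty}^0)$. We have to control all
recurrences at once. The impossibility proofs belong to a long line of
diagonal arguments, see \cite{OW07,Ryabko}, and use a variant of the Santa
Fe processes \cite{D12}.

Two limitations should be stated. First, for a nonergodic $Q$ the
estimators measure the ergodic component that generated the sample. Second,
the certified information is at most logarithmic in the sample size. This
is unavoidable, by an argument like that of McAllester and Stratos
\cite{MS}. Suppose that a function $s$ of $X_1^N$ satisfies
$Q(s>\EE)\le\alpha$ for all ergodic $Q$. Draw a word of length
$M=\lceil N/\alpha\rceil$ from any stationary $Q'$ and repeat it
periodically with a uniform phase. Each of these periodic sources has
$\EE\le\log M$, and on $X_1^N$ their mixture is within $\alpha$ of $Q'$ in
total variation. Hence $Q'(s>\log M)\le2\alpha$.

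Section \ref{secInfo} studies the variables $I(k,n)$ and proves Theorem
\ref{thChain}. Section \ref{secCode} proves Theorem \ref{thCode}. Section
\ref{secCounts} proves Theorem \ref{thCounts} and the positive part of
Theorem \ref{thMain}. In Section \ref{secSources} we find the growth rate
of $\hE_N$ when frequencies converge polynomially fast, and we prove the
negative parts of Theorem \ref{thMain}.

\section{Information between the past and the future}
\label{secInfo}

Everything in this section follows from the fact that $2^{I(k,n)}$ is a
likelihood ratio. The first two lemmas are of a familiar type, cf.\
\cite{Barron}.

\begin{lemma}
  \label{lemSuper}
  If $k\le k'\le\infty$ and $n\le n'$, then
  $\E\big[2^{I(k,n)-I(k',n')}\,\big|\,X_{-k+1}^n\big]\le1$.
\end{lemma}
\begin{proof}
  By the tower property, it suffices to change one argument at a time. For
  $k=k'$, the variable equals
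  $Q(X_{n+1}^{n'}|X_1^n)/Q(X_{n+1}^{n'}|X_{-k+1}^n)$. Its conditional
  expectation is the sum of $Q(w|X_1^n)$ over some words $w\in\X^{n'-n}$.
  For $n=n'$, the variable equals
  $Q(X_1^n|X_{-k+1}^0)/Q(X_1^n|X_{-k'+1}^0)$. On the event $X_1^n=v$, its
  conditional expectation is
  $\E[\one\{X_1^n=v\}/Q(v|X_{-k'+1}^0)\,|\,X_{-k+1}^0]\le1$.
\end{proof}

Thus $I(k,n)$ is nearly monotone. Almost surely, for all large $m$,
\begin{align}
  \label{Monotone}
  I(k,n)\le I(k',n')+6\log m
\end{align}
whenever $n\le n'\le m$ and $k\le k'$ both belong to
$\{0,\dots,m\}\cup\{\infty\}$. Indeed, each of these $O(m^4)$ inequalities
fails with probability at most $m^{-6}$, so the Borel-Cantelli lemma
applies.

\begin{lemma}
  \label{lemMax}
  We have $\E\max_{0\le m\le n}J(m)\le2\EE(n)+4$. If $\EE<\infty$, then the
  variables $J^*_m=\sup_{n\ge m}J(n)$ are integrable and $\E J^*_m\to\EE$.
\end{lemma}
\begin{proof}
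  By Lemma \ref{lemSuper}, $Q(J(n)\le J(m)-1\,|\,X_{-\infty}^m)\le1/2$ for
  $m\le n$. Conditioning on the first $m$ such that $J(m)>\lambda$, we get
  \begin{align*}
    Q\Big(\max_{m\le n}J(m)>\lambda\Big)\le2\,Q(J(n)+1>\lambda).
  \end{align*}
  We integrate over $\lambda>0$ and use $\max\{x+1,0\}\le x+1+2^{-x}$ and
  $\E2^{-J(n)}\le1$. This gives the first claim.

  The sequence $2^{-J(n)}$ is a nonnegative supermartingale that starts at
  $1$. Hence $J(n)$ converges almost surely, possibly to $+\infty$, and
  $Q(\inf_nJ(n)<-\lambda)\le2^{-\lambda}$. If $\EE<\infty$, this bound and
  the first claim show that $\sup_n|J(n)|$ is integrable. By dominated
  convergence, $\lim_m\E J^*_m=\E\lim_nJ(n)=\EE$.
\end{proof}

Next we show that if the information at the end of an increasing chain is
small, then most increments along the chain are small. We measure them by
\begin{align*}
  \psi(x)=\log\frac{2^{x/2}+2^{-x/2}}{2}\ge0.
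\end{align*}
This function is positive for $x\ne0$, of order $x^2$ near zero, and of
order $|x|$ at infinity. So for an absolute constant $C_0$,
\begin{align}
  \label{Psi}
  |x|\le C_0\big(\psi(x)+\sqrt{\psi(x)}\big).
\end{align}

\begin{lemma}
  \label{lemPsi}
  Let $k_0\le\dots\le k_r$ and $0=n_0\le\dots\le n_r$. Then
  \begin{align*}
    \sum_{j=1}^r\psi\big(I(k_j,n_j)-I(k_{j-1},n_{j-1})\big)
    \le\tfrac12I(k_r,n_r)+\xi
  \end{align*}
  for a random variable $\xi\ge0$ with $\E\xi\le1$.
\end{lemma}
\begin{proof}
  Denote the increments by $x_j$. They sum to $I(k_r,n_r)$. Put
  $\xi=\prod_j(1+2^{-x_j})/2$. Successive conditioning and Lemma
  \ref{lemSuper} give $\E\xi\le1$. Finally,
  $\sum_j[\psi(x_j)-x_j/2]=\log\xi\le\xi$.
\end{proof}

Now we compare a finite past with the infinite one. We first recall the
result for expectations.

\begin{lemma}[\cite{D18}]
  \label{lemMean}
  We have $\hilb_n\EE(n)=\delta^+_Q$.
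\end{lemma}
\begin{proof}
  By (\ref{Means}), $\E I(n)\le\EE(n)\le n\log D$. Since $\EE(n)/n\to0$,
  telescoping gives $\EE(n)=\sum_{j\ge0}2^{-j-1}\E I(2^jn)$. Thus
  $\E I(n)=O(n^b)$ with $b<1$ implies $\EE(n)=O(n^b)$.
\end{proof}

For the pointwise version we lengthen the past by doubling. We cut it only
at positions across which little information flows, and we average over
these positions.

\begin{theorem}
  \label{thChain}
  For an ergodic $Q$, we have $\hilb_nJ(n)=\gamma^+_Q$ almost surely.
\end{theorem}
\begin{proof}
  By (\ref{Monotone}), $\hilb_nJ(n)\ge\gamma^+_Q$. Moreover,
  $J(n)\le-\log Q(X_1^n)=O(n)$ almost surely. So it suffices to show that
  $\hilb_nJ(n)\le b$ whenever $\gamma^+_Q<b<1$.

  Choose $r$ such that the event $G=\{I(m)\le m^b\text{ for all }m\ge r\}$
  has probability greater than $1/2$. Define the random sets
  \begin{align*}
    S_m=\{s:\ m\le s<2m,\ \one_G\circ T^{-s}=1\}.
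  \end{align*}
  By the ergodic theorem, almost surely $|S_m|\ge m/2$ for all large $m$.
  For $m\ge n\ge r$, put
  \begin{align*}
    A_{m,n}=\frac1{m^2}\sum_{s\in S_m}\sum_{s'=2m}^{4m-1}
    \psi\big(I(s',n)-I(s,n)\big).
  \end{align*}

  To bound the mean of $A_{m,n}$, we move the origin to $-s$. With
  $a=s'-s$,
  \begin{align*}
    I(s',n)-I(s,n)
    =\log\frac{Q(X_1^n|X_{-s'+1}^0)}{Q(X_1^n|X_{-s+1}^0)}
    =\big[I(a,s+n)-I(a,s)\big]\circ T^{-s}.
  \end{align*}
  Hence, by stationarity,
  \begin{align*}
    \E A_{m,n}\le\frac1{m^2}\sum_{a=1}^{3m}
    \E\Big[\one_G\sum_{s=m}^{2m-1}\psi\big(I(a,s+n)-I(a,s)\big)\Big].
  \end{align*}
  Fix $a$ and a residue class of $s$ modulo $n$. The corresponding terms
  are consecutive increments along a chain, which can be extended to start
  at $(a,0)$ and end at $(4m,4m)$. On $G$ we have $I(4m)\le(4m)^b$. By
  Lemma \ref{lemPsi}, these terms contribute at most
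  $(4m)^b/2+1\le3m^b$ to the expectation. There are $n$ classes, so
  \begin{align*}
    \E A_{m,n}\le9\,n\,m^{b-1}.
  \end{align*}
  For $m=2^jn$ the bound equals $9n^b2^{-j(1-b)}$. Therefore
  \begin{align*}
    Z_n=\sum_{j\ge0}\big(A_{2^jn,n}+\sqrt{A_{2^jn,n}}\big)
  \end{align*}
  has mean $O(n^b)$. By the Markov inequality and the Borel-Cantelli lemma,
  almost surely $Z_n\le n^b(\log n)^2$ for all large powers of two $n$.

  Let $n$ be so large that $|S_m|\ge m/2$ for all $m\ge n$, and let
  $\bar I_m$ be the average of $I(s,n)$ over $s\in S_m$. The average of
  $\psi(I(s',n)-I(s,n))$ over $(s,s')\in S_m\times S_{2m}$ is at most
  $2A_{m,n}$. By (\ref{Psi}) and concavity of the square root,
  \begin{align*}
    |\bar I_{2m}-\bar I_m|\le2C_0\big(A_{m,n}+\sqrt{A_{m,n}}\big).
  \end{align*}
  Since $\bar I_m\to J(n)$ as $m\to\infty$, summing over $m=2^jn$ and using
  (\ref{Monotone}) gives
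  \begin{align*}
    J(n)\le\bar I_n+2C_0Z_n\le I(2n)+6\log(2n)+2C_0Z_n
  \end{align*}
  for large $n$. Almost surely $I(2n)\le(2n)^b$ eventually, so
  $J(n)=O(n^b(\log n)^2)$ along the powers of two. Inequality
  (\ref{Monotone}) with $k=k'=\infty$ extends this bound to all $n$.
\end{proof}

\section{Estimates from universal codes}
\label{secCode}

Uniformity in the sample size will come from Hopf's maximal ergodic theorem
\cite{Krengel}, which we use in the following form. Let $f,g\ge0$ be
integrable, let $\lambda>0$, and let $S$ be $T$ or $T^{-1}$. If $B$ is the
event that $\sum_{t=0}^Rf\circ S^t>\lambda\sum_{t=0}^Rg\circ S^t$ for some
$R\ge0$, then
\begin{align}
  \label{Hopf}
  \lambda\E[g\one_B]\le\E f.
\end{align}

The next lemma explains why $\hE_N(n)$ errs on one side only. Empirical
entropy tends to be too small, a code tends to be too long, and both errors
lower the estimate.

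\begin{lemma}
  \label{lemKey}
  Let $\Delta_N=-\log Q(X_1^N|X_{-\infty}^0)-L_N$. Then
  $\E2^{\Delta_N}\le(N+1)^{-2}$ and, almost surely, for all $n\le N$,
  \begin{align}
    \label{Key}
    \hE_N(n)\le\frac1N\sum_{t=0}^{N-n}J(n)\circ T^t+\max\{\Delta_N,0\}.
  \end{align}
\end{lemma}
\begin{proof}
  Given the past, the mean of $P(X_1^N)/Q(X_1^N|X_{-\infty}^0)$ is at most
  $\sum_{w\in\X^N}P(w)\le1$. This is the first claim. Put
  $y_s=-\log Q(X_s|X_{-\infty}^{s-1})\ge0$. Entropy does not exceed cross
  entropy, so
  \begin{align*}
    (N-n+1)\hat H_N(n)
    &\le\sum_{t=0}^{N-n}\big[-\log Q(X_{t+1}^{t+n})\big]
    =\sum_{t=0}^{N-n}\Big[J(n)\circ T^t+\sum_{s=t+1}^{t+n}y_s\Big]\\
    &\le\sum_{t=0}^{N-n}J(n)\circ T^t+n\sum_{s=1}^Ny_s.
  \end{align*}
  As $\sum_{s=1}^Ny_s=L_N+\Delta_N$ and $n\le N$, we obtain (\ref{Key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thCode}]
  (i) For $j\ge0$, put $M_j=\max_{0\le n\le2^j}J(n)\ge0$ and
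  \begin{align*}
    \lambda_j=2\alpha^{-1}(j+1)(j+2)\big(2\EE(2^j)+4\big).
  \end{align*}
  By Lemma \ref{lemMax} and (\ref{Hopf}) with $g=1$, the probability that
  $N^{-1}\sum_{t=0}^{N-1}M_j\circ T^t>\lambda_j$ for some $N$ and $j$ is at
  most $\sum_j\alpha/[2(j+1)(j+2)]=\alpha/2$. By Lemma \ref{lemKey}, the
  probability that $\Delta_N>\log(2/\alpha)$ for some $N$ is also at most
  $\alpha/2$. Outside these two events, (\ref{Key}) gives
  $\hE_N(n)\le\lambda_j+\log(2/\alpha)$ with $j=\lceil\log n\rceil$. Since
  $\EE(2^j)\le\EE(2n)\le2\EE(n)$, we have
  $\lambda_j\le8\alpha^{-1}(\log n+3)^2(\EE(n)+1)$. Together with
  $\log(2/\alpha)\le2/\alpha$, this proves (\ref{BoundE}).

  (ii) By the ergodic theorem and universality, almost surely
  \begin{align}
    \label{Fixed}
    \lim_{N\to\infty}\hE_N(n)=H(n)-nh=\EE(n)\quad\text{for every }n.
  \end{align}
  Hence $\liminf_N\hE_N\ge\EE$, and we may assume $\EE<\infty$. By the
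  Borel-Cantelli lemma, almost surely $\Delta_N\le0$ for large $N$. For
  these $N$ and a fixed $m$, (\ref{Key}) yields
  \begin{align*}
    \max_{m\le n\le N}\hE_N(n)
    \le\frac1N\max_{0\le R<N}\sum_{t=0}^RJ^*_m\circ T^t.
  \end{align*}
  The variable $J^*_m$ is integrable and has a nonnegative mean, so the
  right-hand side tends to $\E J^*_m$ by the ergodic theorem. The finitely
  many $n<m$ are covered by (\ref{Fixed}). Thus
  $\limsup_N\hE_N\le\max\{\EE,\E J^*_m\}$. We let $m\to\infty$ and apply
  Lemma \ref{lemMax}.

  (iii) By (\ref{Fixed}) and (i), almost surely there is a finite $C$ such
  that
  \begin{align}
    \label{Sandwich}
    \EE(n)\le\sup_N\hE_N(n)\le C(\log n+3)^2(\EE(n)+1)
    \quad\text{for all }n.
  \end{align}
  The claim follows from Lemma \ref{lemMean}.
\end{proof}

\section{Estimates from word counts}
\label{secCounts}

The ratio in (\ref{DefJ}) has two factors. We show that $c_N(uv)/c_N(u)$
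never greatly exceeds the probability of $v$ given the whole past, and that
$N/c_N(v)$ never greatly exceeds $1/Q(v)$.

\begin{proof}[Proof of Theorem \ref{thCounts}]
  (i) Fix $n$. For $k\ge1$ and $w\in\X^n$, put
  \begin{align*}
    q_k(w)=\sup_{N\ge k}\frac{c_N(X_{-k+1}^0w)}{c_N(X_{-k+1}^0)}\in[0,1].
  \end{align*}
  This is a function of the past $X_{-\infty}^0$. For a fixed word
  $u\in\X^k$, let $f=\one\{X_{-k+1}^n=uw\}$ and $g=\one\{X_{-k+1}^0=u\}$.
  Then
  \begin{align*}
    c_N(uw)\le\sum_{t=0}^{N-k}f\circ T^{-t},\qquad
    c_N(u)=\sum_{t=0}^{N-k}g\circ T^{-t}.
  \end{align*}
  So (\ref{Hopf}) gives $Q(g=1,\ q_k(w)>\lambda)\le Q(uw)/\lambda$, whence
  \begin{align*}
    \E[g\,q_k(w)]
    \le\int_0^1\min\Big\{Q(u),\frac{Q(uw)}\lambda\Big\}\,d\lambda
    =Q(uw)\Big(1+\ln\frac{Q(u)}{Q(uw)}\Big).
  \end{align*}
  Summing over $u$ and $w$, we get $\E\sum_wq_k(w)\le1+n\ln D\le(n+1)D$.
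  Conditioning on the past, we infer that
  \begin{align*}
    R_n=\sum_{k\ge1}\frac{1}{(k+1)^2}\,
    \frac{q_k(X_1^n)}{Q(X_1^n|X_{-\infty}^0)}
  \end{align*}
  satisfies $\E R_n\le(n+1)D$.

  For the second factor, let
  $\tilde c_N=\sum_{t=0}^N\one\{X_{1-t}^{n-t}=X_1^n\}$ and
  \begin{align*}
    R'_n=Q(X_1^n)\sup_{N\ge0}\frac{N+1}{\tilde c_N}.
  \end{align*}
  For a fixed $w$ with $Q(w)>0$, we apply (\ref{Hopf}) to $f=1$ and
  $g=\one\{X_1^n=w\}$ with the threshold $\lambda/Q(w)$. This gives
  $Q(X_1^n=w,\ R'_n>\lambda)\le Q(w)/\lambda$. Hence
  $Q(R'_n>\lambda)\le1/\lambda$.

  If $\hat J_N(n)>-\infty$, then $c_N(X_1^n)\ge1$, and so
  $\tilde c_N\le c_N(X_1^n)+n\le(n+1)c_N(X_1^n)$. Therefore, for all $N$,
  \begin{align*}
    \hat J_N(n)\le J(n)+\log\big[(n+1)R_nR'_n\big].
  \end{align*}
  Put $\lambda_n=2(n+1)^2/\alpha$. With probability at least
  $1-\sum_n2/\lambda_n\ge1-\alpha$, we have $R_n\le(n+1)D\lambda_n$ and
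  $R'_n\le\lambda_n$ for all $n$. This proves (i).

  (ii) By the ergodic theorem, $\hat I_N(k,n)\to I(k,n)$. Thus almost surely
  \begin{align}
    \label{Lower}
    \sup_N\hat J_N(n)\ge I(k,n)-2\log(k+1)\quad\text{for all }k,n\ge1.
  \end{align}
  Let $\delta^+_Q<b<1$, $k=\lceil n^{3/(1-b)}\rceil$, and
  $x_n=J(n)-I(k,n)$. By concavity and Lemma \ref{lemMean},
  \begin{align*}
    \E x_n=\EE(k+n)-\EE(k)\le n\EE(k)/k=O(n^{-2}).
  \end{align*}
  Lemma \ref{lemSuper} gives $\E2^{\psi(x_n)-x_n/2}\le1$, so
  $\E\psi(x_n)\le\E x_n/2$ by the Jensen inequality. Hence
  $\sum_n\psi(x_n)<\infty$, and $x_n\to0$ almost surely. Since
  $\log k=O(\log n)$, the claim follows from (\ref{Lower}) and (i).

  (iii) By (\ref{Lower}) with $k=n$ and by (i), almost surely
  \begin{align*}
    I(n)-O(\log n)\le\sup_N\hat J_N(n)\le J(n)+O(\log n).
  \end{align*}
  It remains to apply Theorem \ref{thChain}.
\end{proof}

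To obtain a single sequence of estimates, we report an exponent only when
some block length sets a new record.

\begin{proof}[Proof of Theorem \ref{thMain}(i)]
  Let $a_N(n)$ be either $\hat J_N(n)$, or $\hE_N(n)$ for the Lempel-Ziv
  code. For $n\le N$, let $r_N(n)$ be the integer part of
  $\max\{0,a_n(n),\dots,a_N(n)\}$. For $n>N$, let $r_N(n)=0$. These integers
  are computable, because $2^{Na_N(n)}$ is a computable rational number.
  Define
  \begin{align*}
    s_N=\max\Big\{\frac{\log^+r_N(n)}{\log n}:\
    2\le n\le N,\ r_N(n)>r_{N-1}(n)\Big\},
  \end{align*}
  where $\max\emptyset=0$.

  By the confidence bounds, almost surely each $r_N(n)$ changes finitely
  many times and reaches a final value $r(n)$. This value differs from
  $\max\{0,\sup_Na_N(n)\}$ by at most $1$. For any $m$, the lengths $n<m$
  eventually stop contributing to $s_N$, so $\limsup_Ns_N\le\hilb_nr(n)$.
  Conversely, if $n\ge2$ and $r(n)>0$, then the last change of $r_N(n)$
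  occurs at some $N\ge n$, and there $s_N\ge\log^+r(n)/\log n$. As
  $s_N\ge0$, we conclude that
  \begin{align*}
    \limsup_Ns_N=\hilb_nr(n)=\hilb_n\sup_Na_N(n).
  \end{align*}
  By Theorems \ref{thCounts}(iii) and \ref{thCode}(iii), the two choices of
  $a_N(n)$ give $g_N$ and $d_N$.
\end{proof}

\section{Estimation for particular sources}
\label{secSources}

We first consider sources whose word frequencies converge at some
polynomial rate. Namely, we assume that for some $C,a>0$,
\begin{align}
  \label{Rate}
  \E|f_N(w)-Q(w)|\le C^{|w|}N^{-a}
  \quad\text{for all words $w$ and all }N\ge|w|.
\end{align}
For $P$ we take the mixture, with weights $1/[(k+1)(k+2)]$, of the add-one
estimators of all Markov orders $k\ge0$, cf.\ \cite{Ryabko84}. This code is
universal and satisfies the standard bound
\begin{align}
  \label{Regret}
  -\log P(X_1^N)\le(N-k)\hat h_N(k)+O\big(D^k\log(N+1)\big)
\end{align}
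uniformly in $k<N$. Here $\hat h_N(k)$ is the conditional entropy of the
last symbol under the empirical distribution of blocks of length $k+1$.

\begin{theorem}
  \label{thRate}
  For this code and an ergodic $Q$ that satisfies (\ref{Rate}) and $h>0$,
  almost surely
  \begin{align*}
    \delta^-_Q\le\liminf_{N\to\infty}\frac{\log^+\hE_N}{\log\log N}
    \le\limsup_{N\to\infty}\frac{\log^+\hE_N}{\log\log N}=\delta^+_Q.
  \end{align*}
\end{theorem}
\emph{Remark:} If $\delta^-_Q=\delta^+_Q$, we thus have a consistent
estimator of the exponent that needs no knowledge of $C$, $a$, or $h$.
\begin{proof}
  Since $\hat H_N(n)\le\log N$ and $L_N/N\to h$, for large $N$ we have
  $\hE_N(n)<0$ whenever $n>2h^{-1}\log N$. By (\ref{Sandwich}) and Lemma
  \ref{lemMean}, the upper limit is at most $\delta^+_Q$.

  For the lower bounds we may assume $a\le1\le C$. Put
  $n=n(N)=\lfloor\epsilon\log N\rfloor$, where $2\epsilon\log(CD)=a/2$. By
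  (\ref{Rate}), the $\ell^1$ distance between the empirical and the true
  distribution of blocks of length $2n+1$ has mean $O(N^{-a/2})$. By the
  Borel-Cantelli lemma, this distance is eventually at most $N^{-a/4}$
  along the sequence $N_j=\lceil j^{8/a}\rceil$. Passing from $N_j$ to any
  $N\in(N_{j-1},N_j]$ and to shorter blocks adds $O(1/j)$ to the distance.
  So the empirical distributions of blocks of length at most $2n+1$ are all
  within $O(N^{-a/8})$ of the true ones, and their entropies are within
  $O(N^{-a/8}\log N)$. Now (\ref{Regret}) with $k=2n$, the bound
  $D^{2n}\le\sqrt N$, and concavity of $H$ give
  \begin{align*}
    \hE_N\ge H(n)-n\big[H(2n+1)-H(2n)\big]-o(1)\ge\E I(n)-o(1).
  \end{align*}
  This suffices, as $n(N)$ takes all large integer values and
  $\log n(N)/\log\log N\to1$.
\end{proof}

Without an assumption like (\ref{Rate}), a source can conceal its memory
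for as long as we please. In the following variant of the Santa Fe process,
a text repeatedly quotes facts that are occasionally replaced by new ones.
A fact that is never replaced becomes a parameter of the ergodic component.
A fact that is replaced very rarely looks the same for a long time, but it
carries information from the past to the future.

Let $p_k=ck^{-3}2^{-k}$, $k\ge1$, be a probability distribution. Take the
following independent variables, for $i\in\mathbb{Z}$ and $k\ge1$: levels
$K_i$ with distribution $p$, numbers $U_i$ uniform on $(0,1)$, infinite
sequences $V_i$ of fair bits, and words $z_k$ uniform on $\{0,1\}^{2^k}$.
Given $\theta\in[0,1]^{\mathbb{N}}$, define a word $W_i$ of $2^k$ bits,
where $k=K_i$, as follows. If $\theta_k=0$, then $W_i=z_k$. Otherwise $W_i$
is the prefix of $V_j$, where $j$ is the largest index such that $j\le i$,
$K_j=k$, and $U_j<\theta_k$.

We spell $W_i$ by writing each bit $b$ as $0b0$ and appending the separator
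$11$. The result has length $\ell_k=3\cdot2^k+2$, and
$\sum_kp_k\ell_k<\infty$. Let $(X_t)$ be the concatenation of the spelled
words, made stationary in the usual way: the distribution of $K_0$ is
changed to be proportional to $p_k\ell_k$, and $X_0$ occupies a uniformly
chosen position $\tau$ in the spelled $W_0$. Let $Q_\theta$ be the law of
$(X_t)$, and $Q_{\theta,z}$ its law given $z=(z_k)$. Each $Q_{\theta,z}$ is
ergodic, being a factor of a Kakutani tower over an IID process. If all
$\theta_k>0$, then $Q_\theta=Q_{\theta,z}$.

\begin{lemma}
  \label{lemSantaFe}
  These measures have the following properties.
  \begin{enumerate}
  \item For each word $w$, the map $\theta\mapsto Q_\theta(w)$ is
    continuous in the product topology.
  \item If $\theta_k\in\{0,1\}$ for all large $k$, then for every $z$ the
    measure $Q_{\theta,z}$ has finite excess entropy and its four exponents
    equal $0$.
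  \item If all $\theta_k>0$ and $\sum_k\theta_k<\infty$, then the four
    exponents of $Q_\theta$ equal $1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Condition on $(K_i)$ and $\tau$. Different levels are then
  independent. The successive words of level $k$ form a stationary Markov
  chain with the uniform marginal, which is resampled with probability
  $\theta_k$ at each step. This holds also for $\theta_k=0$. So the
  conditional probability of $w$ is a polynomial in finitely many
  $\theta_k$, and dominated convergence applies.

  (ii) Suppose that $\theta_k\in\{0,1\}$ for $k>m$. Let $Y$ consist of
  $K_0$, $\tau$, and, for each $k\le m$, the last word $W_i$ of level $k$
  with $i\le0$. The entropy of $(K_0,\tau)$ is finite, since
  $p_k\ell_k\log(1/p_k)=O(k^{-2})$. So $Y$ has finite entropy. For a fixed
  $z$, the future $X_1^\infty$ is a function of $Y$, of
  $(K_i,U_i,V_i)_{i\ge1}$, and, if $K_0>m$, of the bits of $V_0$ that fall
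  after the origin. Hence the past and the future are independent given
  $Y$, and $\EE$ is at most the entropy of $Y$. The exponents vanish by
  (\ref{Means}) and (\ref{Order}).

  (iii) The pattern $11$ occurs only as a separator. Say that a block
  \emph{displays} a word if it contains its spelling together with the
  preceding separator. For large $n$, let $k=k(n)$ be the largest integer
  with $k^52^k\le n$, so that $2^k=n^{1-o(1)}$. Let $\mathcal{A}_n$ be the
  set of pairs $(u,v)$ of blocks of length $n$ such that both display a
  word of level $k$, and the last such word in $u$ equals the first such
  word in $v$. The variables $(K_i)$ and $\tau$ determine which words are
  displayed in $X_1^n$, and given these variables each word is uniform.
  Therefore
  \begin{align*}
    \sum_{(u,v)\in\mathcal{A}_n}Q_\theta(u)Q_\theta(v)\le2^{-2^k}.
  \end{align*}
  By the definition of $I(n)$, it follows that
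  \begin{align}
    \label{Rare}
    Q_\theta\big((X_{-n+1}^0,X_1^n)\in\mathcal{A}_n,\ I(n)\le2^{k-1}\big)
    \le2^{-2^{k-1}},
  \end{align}
  which is summable in $n$.

  Let $i_k<0<j_k$ be the indices of level $k$ nearest to zero on either
  side. The probability that $\max\{-i_k,j_k\}>k^42^k$ is at most
  $2e^{-ck}$, and the probability that $U_{j_k}<\theta_k$ is $\theta_k$.
  Almost surely, for large $k$ neither event occurs and $K_0\ne k$, whence
  $W_{i_k}=W_{j_k}$. By the law of large numbers, for large $k$ the spelled
  words with indices $|i|\le k^42^k+1$ have total length at most $k^52^k$.
  Thus $(X_{-n+1}^0,X_1^n)\in\mathcal{A}_n$ for all large $n$. By
  (\ref{Rare}), $I(n)>2^{k(n)-1}$ eventually. So $\gamma^-_{Q_\theta}\ge1$,
  and (\ref{Order}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}(ii) and (iii)]
  By Lemma \ref{lemSantaFe}(i), the set $\{\theta:Q_\theta(B)>1/2\}$ is
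  open whenever $B$ is a union of cylinders.

  (ii) Consider the compact space $\Theta=\prod_k[0,2^{-k}]$. The finitely
  supported $\theta$ are dense in $\Theta$. For them, $Q_\theta$ is a
  mixture of ergodic measures with $F=0$. If $s_N$ converges to $F_Q$ in
  probability for all ergodic $Q$, put
  \begin{align*}
    O_m=\{\theta\in\Theta:\ Q_\theta(s_N<1/2)>1/2\text{ for some }N\ge m\}.
  \end{align*}
  If instead $\liminf_Ns_N=F_Q$ almost surely for all ergodic $Q$, put
  \begin{align*}
    O_m=\{\theta\in\Theta:\ Q_\theta(s_N<1/2\text{ for some }N\ge m)>1/2\}.
  \end{align*}
  In both cases $O_m$ is open and contains all finitely supported $\theta$.
  The sets $\{\theta_k>0\}$ are also open and dense. By the Baire category
  theorem, some $\theta\in\bigcap_mO_m$ has all $\theta_k>0$. Then
  $Q_\theta$ is ergodic and $F_{Q_\theta}=1$ by Lemma
  \ref{lemSantaFe}(iii). In either case this contradicts
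  $\theta\in\bigcap_mO_m$.

  (iii) Consider $\Theta'=\prod_k\{2^{-k},1\}$, on which every $Q_\theta$
  is ergodic. Suppose that $\limsup_Ns_N=F_Q$ almost surely for all ergodic
  $Q$. The sets
  \begin{align*}
    O_m&=\{\theta\in\Theta':\
    Q_\theta(s_N>1/2\text{ for some }N\ge m)>1/2\},\\
    O'_m&=\{\theta\in\Theta':\
    \E I(n)<\log n\text{ under $Q_\theta$ for some }n\ge m\}
  \end{align*}
  are open. By Lemma \ref{lemSantaFe}, $O_m$ contains all $\theta$ with
  $\theta_k=2^{-k}$ for large $k$, and $O'_m$ contains all $\theta$ with
  $\theta_k=1$ for large $k$. So these sets are dense, and some $\theta$
  belongs to all of them. For this $\theta$ we have
  $\delta^-_{Q_\theta}=0$, and hence $F_{Q_\theta}=0$ by (\ref{Order}). But
  $\limsup_Ns_N\ge1/2$ with probability at least $1/2$, a contradiction.
\end{proof}

\end{document}
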